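\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof that string graphs are quasi-isometric to planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Davies, found independently for finite
graphs by Chang, Conroy, Tan, and Zheng, that countable string graphs are
quasi-isometric to planar graphs. The main construction is a single induction,
and it uses planarity in one step. It also gives better constants: each countable
string graph $S$ has the same vertex set as a planar graph $G$ satisfying
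$\frac{1}{8595}d_S\le d_G\le 15\,d_S$.
\end{abstract}

\section{Introduction}

A graph is a \emph{string graph} if its vertices can be represented by
path-connected subsets of the plane, called \emph{strings}, so that two vertices
are adjacent exactly when their strings meet. The class goes back to
Sinden~\cite{Sinden} and to Ehrlich, Even, and Tarjan~\cite{EET}. It contains all
planar graphs and all finite cliques, and so it is far from sparse. Nevertheless,
Davies~\cite{Davies} proved that distances in a countable string graph agree with
distances in some planar graph up to absolute constant factors. Chang, Conroy,
Tan, and Zheng~\cite{CCTZ} independently proved this for finite string graphs. We
give a short proof of the following form of the theorem, in which $d_G$ denotes
distance in a graph $G$.

\begin{theorem}\label{thm:main}
Every countable string graph $S$ has the same vertex set as some planar graph $G$
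in which all vertices $u,v$ satisfy
\[
\frac{1}{8595}\,d_S(u,v)\le d_G(u,v)\le 15\,d_S(u,v).
\]
\end{theorem}

The main theorem of~\cite{Davies} is this statement with $23660800$ and $162$ in
place of $8595$ and $15$. Davies deduced from it that string graphs have
Assouad--Nagata dimension at most~$2$, and that complete Riemannian planes are
quasi-isometric to planar graphs. Georgakopoulos and Molinari~\cite{GM} have since
used it to characterize the graphs that are quasi-isometric to planar graphs.

Both earlier proofs view the strings as connected sets in a planar graph. They
partition that graph into connected parts, each small in the metric defined by the
strings, so that every string becomes small when the parts are contracted. Both
build the partition by repeatedly peeling off a layer along the outer face, with a
second construction inside each layer. In~\cite{Davies}, the layer comes from a
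theorem on outerstring graphs and is refined in several stages, and new edges and
strings are added before recursing. In~\cite{CCTZ}, the layer comes from a sweep
along the outer face, adapted from the gridtrees of~\cite{trees}, followed by a
combined expansion and clustering procedure.

We find the same kind of partition without layers, and our induction never alters
the graph or the strings. We remove thickened geodesics, called strips, one at a
time, so that each remaining component is close to at most two strips. The next
geodesic separates these two. Whatever is close to the new geodesic, or to the
later of the two old strips, is then shared between them. In the end each vertex
is close to at most three strips, and chopping up the strips gives the partition.
Apart from elementary facts about planar graphs, the only result we quote is that
a countable graph is planar if all its finite subgraphs are.

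In Section~\ref{sec:pre} we state the partition theorem and deduce
Theorem~\ref{thm:main} from it. Section~\ref{sec:strips} introduces strips, and
Section~\ref{sec:string} contains the induction.

\begin{remark}
Several ideas below come from earlier work. Theorem~\ref{thm:partition} is a
version of the impressions of~\cite{Davies} and of the clustering lemma
of~\cite{CCTZ}. Our deduction of Theorem~\ref{thm:main} from it
follows~\cite{Davies}, with a different compactness argument. Measuring distance by
pieces of strings corresponds to shattering in~\cite{CCTZ}.

Cutting a planar graph along geodesics so that each remaining component touches
only two of them comes from the cops and robber strategy of Aigner and
Fromme~\cite{AF}, and appears as a decomposition in~\cite{HOQRS}. Enlarging the
surviving strips when an older one is cut off, and doing so boundedly often, is
the idea of the buffered cop decomposition of Chang, Conroy, Le, Milenkovi\'c,
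Solomon, and Than~\cite{buffer}, which builds on~\cite{AGGNT,Andreae}. Chopping
thickened geodesics into clusters and shortcutting paths through them is how the
shortcut partitions of~\cite{trees,buffer} are obtained.

Those constructions send vertices to a nearest cluster. As explained
in~\cite{CCTZ}, this has no direct analogue for strings, because strings cross;
there the difficulty is overcome by carving out clusters in a carefully chosen
order. Our observation is that in a planar buffered decomposition only two strips
compete at any step, and only near a single geodesic. The competition can then be
settled in two rounds, using the odd and the even blocks of that geodesic.
\end{remark}

\section{Preliminaries}\label{sec:pre}

A non-empty vertex set $A$ of a graph $G$ is \emph{connected} if the induced
subgraph $G[A]$ is. We write $N(A)$ for the set of vertices outside $A$ that have a
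neighbour in $A$. Two disjoint vertex sets \emph{touch} if an edge joins them. We
identify paths and components with their vertex sets when convenient. Given a
partition $\mathcal M$ of $V(G)$ into connected sets, $G/\mathcal M$ is the graph
on $\mathcal M$ in which two parts are adjacent if they touch. It is a minor of $G$.

A \emph{region system} $(G,\mathcal R)$ consists of a finite connected planar graph
$G$ and a collection $\mathcal R$ of vertex sets such that each vertex and each
edge of $G$ lies in $G[R]$ for some $R\in\mathcal R$. A path of $G$ is \emph{short}
if it is contained in a member of $\mathcal R$. Thus single vertices, single edges,
and subpaths of short paths are all short.

For a connected set $D$ and $u,v\in D$, let $\delta_D(u,v)$ be the least $k\ge0$
such that some walk from $u$ to $v$ in $G[D]$ is a concatenation of $k$ short
paths. This is a metric on $D$ in which adjacent vertices have distance $1$.
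Enlarging $D$ does not increase any distance. We write $\delta$ for
$\delta_{V(G)}$. Sections~\ref{sec:strips} and~\ref{sec:string} prove the
following.

\begin{theorem}\label{thm:partition}
For every region system $(G,\mathcal R)$, there is a partition $\mathcal M$ of
$V(G)$ into connected sets of $\delta$-diameter at most $306$ such that the ends of
each short path lie in parts at distance at most $13$ in $G/\mathcal M$.
\end{theorem}

We assume Theorem~\ref{thm:partition} for the rest of this section. The first
paragraph of the next proof is standard (see~\cite{Lee}).

\begin{lemma}\label{lem:finite}
For every finite connected string graph $S$, there are a planar graph $H$ and a map
$f:V(S)\to V(H)$ such that $d_H(f(u),f(v))\le13$ for all $uv\in E(S)$, and
\begin{equation}\label{eq:lower}
d_S(u,v)\le 614\,d_H(f(u),f(v))+613\qquad\text{for all }u,v\in V(S).
\end{equation}
\end{lemma}

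\begin{proof}
We may assume that $S$ has an edge. Choose a point common to each intersecting pair
of strings, and shrink each string to a connected finite union of curves containing
its chosen points. The strings still represent $S$ and are now compact. So we can
tile the plane by a grid of closed squares so fine that no square meets two
disjoint strings. Call two squares adjacent if they share a side; this defines a
planar graph. For $s\in V(S)$, the squares meeting the string of $s$ form a finite
set $R_s$. It is connected, since the string is connected and a string through a
corner meets all four squares at that corner. Distinct $s,t$ are adjacent in $S$ if
and only if $R_s\cap R_t\ne\emptyset$.

Let $G$ be the union of the subgraphs induced by the sets $R_s$, and let
$\mathcal R=\{R_s\cup R_t: st\in E(S)\}$. This is a region system. Take
$\mathcal M$ from Theorem~\ref{thm:partition} and put $H=G/\mathcal M$. Choose
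$p_s\in R_s$, and let $f(s)$ be the part containing $p_s$. If $uv\in E(S)$, then a
short path joins $p_u$ to $p_v$, so $d_H(f(u),f(v))\le13$.

Now let $u,v$ be arbitrary, and put $k=d_H(f(u),f(v))$ and $m=\delta(p_u,p_v)$. Then
$m\le306(k+1)+k$. A chain of $m$ short paths from $p_u$ to $p_v$ gives at most $m$
edges of $S$ whose ends, together with $u$ and $v$, form a connected set. Hence
$d_S(u,v)\le2m+1\le614k+613$.
\end{proof}

We use the theorem of Erd\H{o}s (see~\cite{DS}) that a countable graph is planar
whenever all its finite subgraphs are planar.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:partition}]
Treating components separately, we may assume that $S$ is connected. Write $S$ as
the union of finite connected induced subgraphs $S_1\subseteq S_2\subseteq\cdots$,
and take $H_n,f_n$ from Lemma~\ref{lem:finite} applied to $S_n$. Obtain $T$ from $S$
by replacing each edge with a path of length $13$, and let $T_n\subseteq T$
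correspond to $S_n$. Extend $f_n$ to $V(T_n)$ so that adjacent vertices have equal
or adjacent images.

Since $T$ is countable, we may pass to a subsequence so that for all $a,b\in V(T)$,
the equation $f_n(a)=f_n(b)$ either holds for all large $n$ or fails for all large
$n$. The first alternative defines an equivalence relation. Let $H$ be the simple
graph obtained from $T$ by identifying equivalent vertices, and let $f$ be the
quotient map. Given a finite subgraph of $H$ and a representative of each of its
vertices, $f_n$ embeds this subgraph in $H_n$ for all large $n$. So all finite
subgraphs of $H$ are planar. Taking the subgraph to be a shortest path from $f(u)$
to $f(v)$, and using $d_S\le d_{S_n}$, shows that \eqref{eq:lower} holds for $S$,
$H$, and $f$.

Every vertex of $H$ is within distance $6$ of $f(V(S))$. Take a breadth-first
spanning forest of $H$ with root set $f(V(S))$, and contract each tree to its root.
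For each root $z$, rename it as one of the vertices $s\in V(S)$ with $f(s)=z$, and
attach the other such vertices to it as leaves. The resulting graph $G$ has vertex
set $V(S)$. Its finite subgraphs are planar, so it is planar.

If $uv\in E(S)$, then $d_G(u,v)\le1+13+1=15$. If $uv\in E(G)$, then
$d_H(f(u),f(v))\le6+1+6=13$, and so $d_S(u,v)\le8595$ by~\eqref{eq:lower}. Summing
along shortest paths gives the theorem.
\end{proof}

\section{Strips}\label{sec:strips}

From now on we fix a region system $(G,\mathcal R)$. A \emph{geodesic} of a
connected set $D$ is a path in $G[D]$, with ends $x,y$ say, that is a concatenation
of $\delta_D(x,y)$ short paths. Any $x,y\in D$ are joined by a geodesic, because
deleting a closed subwalk from a concatenation of $k$ short paths leaves a
concatenation of at most $k$ short paths.

A \emph{strip} is a connected set $W$ together with a connected set $D\supseteq W$,
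its \emph{host}, and a geodesic $Q\subseteq W$ of $D$, its \emph{spine}. The
\emph{depth} of $v\in W$ is the least $\delta_D$-diameter of a path in $G[W]$ from
$v$ to $Q$. The \emph{width} of $W$ is the greatest depth of its vertices. If two
vertices are joined by a path in $G[W]$ of $\delta_D$-diameter at most $s$, then
their depths differ by at most $s$. When we enlarge a strip we keep its host and
spine, so the depths of its old vertices do not increase.

\begin{lemma}\label{lem:cover}
Let $r\ge0$ be an integer, and let $W$ be a strip with host $D$ and width at most
$r$. Then $W$ is a union of connected sets $X_1,\dots,X_m$, each meeting the spine
and of $\delta_D$-diameter at most $4r+2$, such that consecutive sets intersect and
$\delta_D(X_i,X_j)\ge2$ whenever $j\ge i+2$.
\end{lemma}

\begin{proof}
Let $\ell=2r+2$. The spine is a concatenation of $k$ short paths, where $k$ is the
$\delta_D$-distance between its ends. Group these into consecutive blocks
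$Q_1,\dots,Q_m$ of $\ell$ short paths each, except that the last block may have
fewer. (If $k=0$, the spine is the only block.) If $u\in Q_i$ and $v\in Q_j$ with
$j\ge i+2$, then
\[
k\le i\ell+\delta_D(u,v)+\bigl(k-(j-1)\ell\bigr),
\]
so $\delta_D(u,v)\ge\ell$. Let $X_j$ be the union of all paths in $G[W]$ that end in
$Q_j$ and have $\delta_D$-diameter at most $r$. These sets cover $W$. Each $X_j$
contains $Q_j$, is connected, and lies within distance $r$ of $Q_j$. Hence it has
diameter at most $\ell+2r$, and non-consecutive sets are at distance at least
$\ell-2r$.
\end{proof}

We apply this lemma twice, both times with the following operation. Suppose that we
have a family of disjoint connected sets with union $U$, and a connected set $X$
that meets $U$. Every component of $G[X\setminus U]$ has a neighbour in $X\cap U$.
To \emph{absorb} $X$, we choose one such neighbour for each component, and add the
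component to the member of the family containing that neighbour. The members remain
disjoint and connected, and their union becomes $U\cup X$. Each vertex added to a
member is joined to an old vertex of that member by a path lying both in $X$ and in
the enlarged member.

\begin{lemma}\label{lem:chop}
Let $W$ be a strip with host $D$ and width at most $25$. Then $W$ has a partition
into connected sets of $\delta_D$-diameter at most $306$ such that any $u,v\in W$
with $\delta_D(u,v)\le1$ lie in equal or touching parts.
\end{lemma}

\begin{proof}
Take $X_1,\dots,X_m$ from Lemma~\ref{lem:cover} with $r=25$, and put
$X_0=X_{m+1}=\emptyset$. Start with the family of sets $X_j$ with $j$ odd, and absorb
each $X_j$ with $j$ even. The absorbed sets are pairwise disjoint, so for odd $j$
the set $X_j$ grows into a set $Y_j\subseteq X_{j-1}\cup X_j\cup X_{j+1}$. The sets
$Y_j$ partition $W$, and each has diameter at most $3\cdot102=306$. If $j\ge i+4$,
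then $\delta_D(Y_i,Y_j)\ge2$, and in particular $Y_i$ and $Y_j$ do not touch. As $W$
is connected, consecutive sets in the list $Y_1,Y_3,\dots$ must therefore touch. The
lemma follows.
\end{proof}

\section{String graphs}\label{sec:string}

The proof of Theorem~\ref{thm:partition} uses planarity only through the following
lemma.

\begin{lemma}\label{lem:separate}
Let $A,B,C$ be disjoint connected sets, with $A$ and $B$ in the same component of
$G-C$. Then $C$ has a geodesic $Q$ that touches $V(G)\setminus C$ and is such that no
component of $G[C\setminus Q]$ touches both $A$ and $B$.
\end{lemma}

\begin{proof}
By enlarging $A$ and $B$, we may assume that they partition their component of
$G-C$. Then they touch each other, and one of them, say $A$, touches $C$. Contract
$A$ and $B$ to vertices $a$ and $b$, and draw the resulting simple graph in the
plane. Let $b,x_1,\dots,x_k$ be the neighbours of $a$ in cyclic order. Then $k\ge1$
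and all $x_i$ lie in $C$. Let $Q$ be a geodesic of $C$ from $x_1$ to $x_k$.

A component of $G[C\setminus Q]$ that touches $A$ contains some $x_i$ with $1<i<k$.
In that case $Q$ and the edges $ax_1,ax_k$ form a cycle, and the edges $ax_i$ and
$ab$ lie on opposite sides of it. So the cycle separates the component from $b$.
\end{proof}

Let $W_1,\dots,W_n$ be a sequence of disjoint strips with hosts $D_1,\dots,D_n$ and
union $U$. We say that $W_i$ \emph{reaches} a vertex $v$ if some short path from $v$
to a vertex of $W_i$ avoids $W_1\cup\dots\cup W_{i-1}$. It reaches a set if it
reaches some vertex of that set. Since edges are short, a strip reaches every
component of $G-U$ that it touches. The sequence is \emph{good} if
\begin{enumerate}
\item[(i)] $U$ is empty or connected, and for each $i$, the strip $W_i$ has width at
most $25$ and $N(D_i)\subseteq W_1\cup\dots\cup W_{i-1}$;
\item[(ii)] each vertex of $G$ is reached by at most three strips; and
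\item[(iii)] each component $C$ of $G-U$ is reached by at most two strips, and if
there are two, then all vertices of the later one that lie in $N(C)$ have depth at
most $12$.
\end{enumerate}

\begin{theorem}\label{thm:induct}
There is a good sequence of strips with union $V(G)$.
\end{theorem}

\begin{proof}
The empty sequence is good. So it suffices to show that, given a good sequence with
union $U$ and a component $C$ of $G-U$, we can find a good sequence with a larger
union.

Suppose first that at most one strip reaches $C$. Choose $x\in C$, with a neighbour
in $U$ unless $U$ is empty, and append the strip $\{x\}$ with host $C$. It has width
$0$ and reaches no vertex outside $C$, so the sequence remains good.

We may therefore assume that exactly two strips $A$ and $B$ reach $C$, with $A$
earlier than $B$. Then $N(C)\subseteq A\cup B$. Every vertex of $C$ is joined to $B$
by a path avoiding the strips earlier than $B$, so by~(i) the host of $B$ contains
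$C$. As $U$ is connected, Lemma~\ref{lem:separate} gives a geodesic $Q$ of $C$ that
touches $U$ and is such that no component of $G[C\setminus Q]$ touches both $A$ and
$B$. Let
\begin{itemize}
\item $B_0$ be the union of all short paths in $G[B\cup(C\setminus Q)]$ that meet
$B$, and
\item $Z$ be the union of all short paths in $G[C]$ that meet $Q$.
\end{itemize}
Then $Z$ is a strip with host $C$, spine $Q$, and width at most $1$. Write
$Z=X_1\cup\dots\cup X_m$ as in Lemma~\ref{lem:cover}, so that each $X_j$ meets $Q$
and has $\delta_C$-diameter at most $6$. Starting with the two disjoint connected
sets $B_0$ and $Q$, absorb all $X_j$ with $j$ odd in a first round, and all $X_j$
with $j$ even in a second round. Call the resulting sets $B'\supseteq B_0$ and
$W\supseteq Q$. Enlarge the strip $B$ to $B'$, and append $W$ as a new strip with
host $C$ and spine $Q$. All added vertices lie in $C$, and the new union
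$U'=U\cup B_0\cup Z$ is connected and larger than $U$. We check that the new
sequence is good.

For~(i), it remains to bound the widths. Each vertex of $B_0\cap C$ is joined by a
short path in $G[B_0]$ to a vertex of $B\cap N(C)$, so by~(iii) it has depth at most
$13$. The sets absorbed in one round are pairwise disjoint. Hence a vertex added to
a strip during a round is joined within that strip, by a path of
$\delta_C$-diameter at most $6$, to a vertex of $C$ that was in the strip before the
round began. Both hosts contain $C$, so $W$ has width at most $6+6=12$, and the
vertices of $B'\setminus B$ have depth at most $13+6+6=25$. This proves~(i).

Suppose that a short path $P$ shows that some strip now reaches a vertex $v$ that it
did not reach before. Since strips have only grown, this strip is $B'$ or $W$. In
either case $P$ avoids the earlier strip $A$. It also avoids $B$: in the first case
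because $B$ did not reach $v$, and in the second because $B'$ is earlier than $W$.
So $P$ ends in $C$ and avoids $N(C)$, and therefore $v\in C$. Thus no vertex outside
$C$ is reached by an additional strip, and only $A$, $B'$, and $W$ can reach $C$.
This proves~(ii). It also proves~(iii) for the components of $G-U$ other than $C$,
as none of them has a neighbour in $C$.

Finally, let $K\subseteq C$ be a component of $G-U'$. Since $W$ is the last strip
and has width at most $12$, to prove~(iii) for $K$ it suffices to show that one of
$A,B'$ does not reach $K$. Let $L$ be the component of $G[C\setminus Q]$ containing
$K$, so that $N(L)\subseteq A\cup B\cup Q$. We claim that
\begin{equation}\label{eq:exit}
\text{if a short path starts in $K$ and leaves $L$, its first vertex outside $L$ is
in $A$.}
\end{equation}
Indeed, if that vertex were in $B$ or in $Q$, then the path would start in $B_0$ or
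in $Z$ respectively, whereas $K$ is disjoint from both.

If $L$ does not touch $A$, then by~\eqref{eq:exit} no short path from $K$ leaves
$L$, so $A$ does not reach $K$. Otherwise $L$ does not touch $B$, by the choice of
$Q$. Then the connected set $B'$ avoids $N(L)\subseteq A\cup Q$ and is not contained
in $L$, so it is disjoint from $L$. By~\eqref{eq:exit}, every short path from $K$ to
$B'$ meets the earlier strip $A$, and so $B'$ does not reach $K$.
\end{proof}

It remains to chop up the strips.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Take $W_1,\dots,W_n$ from Theorem~\ref{thm:induct}, and partition each strip by
Lemma~\ref{lem:chop}. This gives a partition $\mathcal M$ of $V(G)$ into connected
sets of $\delta$-diameter at most $306$.

For a short path $P$, say that a strip reaches $v\in P$ \emph{along $P$} if a
subpath of $P$ witnesses that it reaches $v$. We prove by induction on $k\ge1$ that
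if each vertex of $P$ is reached along $P$ by at most $k$ strips, then the parts
containing the ends of $P$ are joined in $G/\mathcal M$ by a walk with at most
$2^{k+1}-2$ vertices.

Let $W_i$ be the earliest strip meeting $P$, and let $u$ and $v$ be the first and
last vertices of $P$ in $W_i$. By~(i), $P$ avoids $N(D_i)$, so $P\subseteq D_i$.
Hence $\delta_{D_i}(u,v)\le1$, and $u,v$ lie in equal or touching parts. Let $P'$ be
either the portion of $P$ strictly before $u$ or the portion strictly after $v$.
The strip $W_i$ reaches every vertex of $P'$ along $P$, but none along $P'$. So each
vertex of $P'$ is reached along $P'$ by at most $k-1$ strips. If $k=1$, then $P'$ is
empty, because every vertex is reached by its own strip through a one-vertex path.
If $P'$ is non-empty, induction gives a walk for $P'$ with at most $2^k-2$ vertices.
Joining the walks for the two portions through the parts containing $u$ and $v$
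gives a walk with at most $2(2^k-2)+2=2^{k+1}-2$ vertices, as required.

By~(ii), we may take $k=3$ for every short path. The walk then has at most $14$
vertices, and so length at most $13$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

{\small
\begin{thebibliography}{99}

\bibitem{AGGNT} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar,
\emph{Cops, robbers, and threatening skeletons: padded decomposition for minor-free
graphs}, SIAM J. Comput. \textbf{48} (2019), 1120--1145.

\bibitem{AF} M.~Aigner and M.~Fromme, \emph{A game of cops and robbers}, Discrete
Appl. Math. \textbf{8} (1984), 1--12.

\bibitem{Andreae} T.~Andreae, \emph{On a pursuit game played on graphs for which a
minor is excluded}, J. Combin. Theory Ser. B \textbf{41} (1986), 37--47.

\bibitem{trees} H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and
C.~Than, \emph{Covering planar metrics (and beyond): $O(1)$ trees suffice}, FOCS
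2023, 2231--2261.

\bibitem{buffer} H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and
C.~Than, \emph{Shortcut partitions in minor-free graphs: Steiner point removal,
distance oracles, tree covers, and more}, SODA 2024; arXiv:2308.00555.

\bibitem{CCTZ} H.-C.~Chang, J.~Conroy, Z.~Tan, and D.~W.~Zheng, \emph{Cutting
planarians: planar emulators for string graphs}, STOC 2026, 2140--2151;
arXiv:2510.21700.

\bibitem{Davies} J.~Davies, \emph{String graphs are quasi-isometric to planar
graphs}, arXiv:2510.19602 (2025).

\bibitem{DS} G.~A.~Dirac and S.~Schuster, \emph{A theorem of Kuratowski}, Indag.
Math. \textbf{16} (1954), 343--348.

\bibitem{EET} G.~Ehrlich, S.~Even, and R.~E.~Tarjan, \emph{Intersection graphs of
curves in the plane}, J. Combin. Theory Ser. B \textbf{21} (1976), 8--20.

\bibitem{GM} A.~Georgakopoulos and C.~Molinari, \emph{Quasi-isometries,
contractions, and intersection graphs}, arXiv:2608.10164 (2026).

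\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich,
and S.~Siebertz, \emph{On the generalised colouring numbers of graphs that exclude
a fixed minor}, European J. Combin. \textbf{66} (2017), 129--144.

\bibitem{Lee} J.~R.~Lee, \emph{Separators in region intersection graphs},
arXiv:1608.01612 (2016).

\bibitem{Sinden} F.~W.~Sinden, \emph{Topology of thin film RC circuits}, Bell
System Tech. J. \textbf{45} (1966), 1639--1662.

\end{thebibliography}}

\end{document}
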